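\documentclass[aps,prd,preprint,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Counting Supersymmetric Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When three neutralino masses are measured, the likelihood of the
weak--scale MSSM has several equally good maxima. They have been
listed numerically for benchmark spectra, with no guarantee that the
lists are complete. We count them analytically, at tree level and for
real parameters. For an explicit, unbounded class of spectra and every
$\tan\beta>1$ there are between 32 and 48 solutions, and 48 is
attained. In a region containing SPS1a, and for all $\tan\beta\ge8$,
there are exactly 40. Twenty of them have gaugino masses of equal
sign, where the longest published list has twelve. Exactly sixteen
parameter points have the standard mass assignment, twice the number
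found with SFitter. We also derive a sum rule for $M_1$ and $M_2$ which
is independent of $\mu$ and $\tan\beta$, and a lower bound on the
degeneracy which allows for radiative corrections and larger
neutralino sectors.
\end{abstract}

\maketitle
\tableofcontents

\section{Degeneracies at the TeV Scale}

A collider measures masses, while a theory is defined by its
Lagrangian. If new states mix, different Lagrangians can give the same
observed masses~\cite{inverse}. They will in general disagree on the
nature of dark matter and on unification. A reconstruction is
therefore only reliable if we know that no solution has been
overlooked. Numerical fits~\cite{sfitter,fittino,ml} cannot provide this
guarantee.

The best--studied example is the neutralino sector at the benchmark
point SPS1a, where three of the four masses are visible in cascade
decays. Lafaye, Plehn, Rauch and Zerwas~\cite{sfitter} scanned the
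19--dimensional MSSM with the Markov chains of SFitter and found eight
degenerate maxima. Adam \textit{et al.}~\cite{adam} later solved the
tree--level equations numerically and listed twelve solutions with
positive gaugino masses. They also remarked that other signs give
further solutions, and that each choice of signed masses has twelve
solutions, not necessarily real. How many are real, and for which
spectra, was left open.

Analytic inversion formulas go back to Kneur and Moultaka~\cite{km},
who noted for a related input how hard it is to find domains with a
definite number of solutions. Kneur and Sahoury~\cite{ks} adapted these
formulas to the LHC. Ways to separate solutions with more observables
are studied in Refs.~\cite{hisano,drees}. Mathematically, the task is an
additive inverse eigenvalue problem. The use of fixed--point theorems
and algebraic degrees for such problems is classical~\cite{iep}.\bigskip

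In this paper we determine the number of real solutions without
expanding in $m_Z$. The hardest case is a mass gap below $m_Z$, as in
SPS1a, where some of the expected solutions become complex. SPS1a
itself is excluded by now and only serves for comparison with the
literature. Our conditions place no upper limit on the masses.

After defining the problem we reduce it to one polynomial and derive
the sum rule. We then count the solutions, first for any position of
the unobserved neutralino and then for the standard one. Finally we
turn to radiative corrections and to the errors on the parameters. The
longer proofs are in the appendices. They use no numerical scan.

\section{Collider Data}

\subsection{LHC measurements}

The 22 LHC observables of Ref.~\cite{sfitter} depend on the model
parameters only through 15 masses. If the best--fitting masses can be
realized in the model, the global maxima of the likelihood are the
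parameter points which realize them. We take these masses as given.
Where endpoints allow for several sets of masses~\cite{edges}, each set
can be treated separately.

We call the three observed neutralino masses $m_1<m_2<m_3$ and use
units with $m_Z=1$. In SPS1a they belong to $\chi^0_1$, $\chi^0_2$ and
$\chi^0_4$,
\begin{equation}
(m_1,m_2,m_3)=(97.21,\,180.50,\,375.59)~\text{GeV}
             =(1.066,\,1.979,\,4.119)\;.
\label{eq:sps}
\end{equation}

\subsection{Neutralino masses}

Let $w_1=\sin^2\theta_W$, $w_2=\cos^2\theta_W\ne w_1$, $s=\sin2\beta$,
$a=(1+s)/2$ and $b=(1-s)/2$, with $1<\tan\beta<\infty$. After
diagonalizing the higgsino block and choosing the signs of the fields,
the tree--level mass matrix is
\begin{equation}
\mathcal M=\begin{pmatrix}
M_1&0&\sqrt{w_1a}&\sqrt{w_1b}\\
0&M_2&\sqrt{w_2a}&\sqrt{w_2b}\\
\sqrt{w_1a}&\sqrt{w_2a}&\mu&0\\
\sqrt{w_1b}&\sqrt{w_2b}&0&-\mu
\end{pmatrix}.
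\end{equation}
Its off--diagonal part has operator norm one. From the photino--zino
basis~\cite{choi} we take the combinations
\begin{equation}
M_\gamma=w_2M_1+w_1M_2\;,\qquad M_z=w_1M_1+w_2M_2\;,\qquad
B=w_1w_2(M_1-M_2)^2\;.
\end{equation}
The characteristic polynomial then has the two forms
\begin{align}
P(x)&=(x-M_1)(x-M_2)(x^2-\mu^2)-(x-M_\gamma)(x+\mu s)
\label{eq:P}\\
    &=(x^2-\mu^2)\left[(x-M_\gamma)\,(y(x)-M_z)-B\right],
\label{eq:Py}
\end{align}
where
\begin{equation}
y(x)=x-h(x)\;,\qquad h(x)=\frac{a}{x-\mu}+\frac{b}{x+\mu}\;.
\end{equation}

At fixed $\tan\beta$ a {\sl solution} is a real point $(M_1,M_2,\mu)$
together with signs $\lambda_i=\pm m_i$, such that
\begin{equation}
P(\lambda_1)=P(\lambda_2)=P(\lambda_3)=0\;.
\label{eq:sys}
\end{equation}
A common sign change of $M_1$, $M_2$, $\mu$ and all $\lambda_i$ is a
field redefinition. We remove it by setting $\lambda_2>0$, which leaves
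four sign patterns. The total number of solutions is called $N$.

We write $h_i=h(\lambda_i)$, $y_i=y(\lambda_i)$ and
\begin{equation}
C(x)=\prod_{i=1}^3(x-\lambda_i)=x^3-e_1x^2+e_2x-e_3\;.
\end{equation}
The trace fixes the unobserved eigenvalue,
$\lambda_0=M_1+M_2-e_1$. Two solutions can share a parameter point only
if $|\lambda_0|$ equals one of the observed masses.

\section{Neutralino Sector}

\subsection{Exact inversion}

Let $A_+=a\,C(-\mu)$, $A_-=b\,C(\mu)$, $R=C(\mu)C(-\mu)$ and
$S=A_++A_-$. We define two more polynomials in $\mu$,
\begin{align}
T&=e_1S-3\mu(A_+-A_-)+4ab\mu^2-2R\;,\notag\\
D&=\prod_{i<j}\left[(\lambda_i^2-\mu^2)(\lambda_j^2-\mu^2)
   +\lambda_i\lambda_j+\mu^2+\mu s(\lambda_i+\lambda_j)\right].
\end{align}

\begin{result}\label{r:inv}
For each sign pattern, Eq.~(\ref{eq:sys}) has at most 12 complex
solutions, counted with multiplicity. Hence $N\le48$. Every solution
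satisfies the equation of degree 12
\begin{equation}
T^2+\frac{(w_2-w_1)^2}{w_1w_2}\,D=0\;.
\label{eq:F}
\end{equation}
Conversely, every real root with $S\ne0$ belongs to exactly one
solution,
\begin{equation}
M_\gamma=\frac{R+\mu(A_+-A_-)}{S}\;,\quad
M_1=M_\gamma-\frac{w_1T}{(w_2-w_1)S}\;,\quad
M_2=M_\gamma+\frac{w_2T}{(w_2-w_1)S}\;.
\label{eq:M12}
\end{equation}
\end{result}

The proof in Appendix~\ref{app:elim} also covers roots with $S=0$. The
number 12 agrees with the remark in Ref.~\cite{adam}. With
Eq.~(\ref{eq:F}) the search for all solutions becomes root finding in
one variable, for any spectrum.

\subsection{A sum rule for the gaugino masses}

The polynomial $P(x)-(x-\lambda_0)C(x)$ has degree at most two, and
Eq.~(\ref{eq:sys}) says that it vanishes. For $M_1\ne M_2$ we can
equivalently ask that its $x^2$ coefficient and its values at $M_1$ and
$M_2$ vanish:
\begin{align}
\mu^2&=(e_1-M_1)(e_1-M_2)-e_2-1\;,\notag\\
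C(M_1)\,(e_1-M_2)&=w_1(M_2-M_1)(M_1+\mu s)\;,\label{eq:three}\\
C(M_2)\,(e_1-M_1)&=w_2(M_1-M_2)(M_2+\mu s)\;.\notag
\end{align}
The first line is known from Refs.~\cite{ks,adam}. From the other two
we can eliminate $\mu s$. With $m_Z$ restored,
\begin{equation}
\frac{C(M_1)\,(e_1-M_2)}{\sin^2\theta_W}
+\frac{C(M_2)\,(e_1-M_1)}{\cos^2\theta_W}
+m_Z^2\,(M_1-M_2)^2=0\;.
\label{eq:sum}
\end{equation}
This quartic curve is the exact correlation between $M_1$ and $M_2$
along the likelihood maxima when $\mu$ and $\tan\beta$ are free. A real
point on it with $M_1\ne M_2$ determines $\mu^2$ and $\mu s$ through
Eq.~(\ref{eq:three}). It is physical exactly when
$0<(\mu s)^2<\mu^2$.

If the fourth signed mass is known as well, so is $M_1+M_2$. Then
Eq.~(\ref{eq:sum}) is a quartic equation for $M_1$, and all four
parameters follow by radicals without chargino input. The fourth mass
separates the solutions of Ref.~\cite{adam} at fixed $\tan\beta$, but
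it does not ensure uniqueness when $\tan\beta$ is free. For SPS1a with
$\lambda_0=-356.01$~GeV the quartic has a second physical root,
$(M_1,M_2,\mu)\approx(186,112,351)$~GeV with $\tan\beta\approx4.6$.

\section{Weak--scale MSSM}

\subsection{Likelihood maxima}

We write $\Delta=m_2-m_1$ and consider spectra with
\begin{equation}
m_1\ge1\;,\qquad \Delta\ge0.8\;,\qquad m_3-m_2\ge2\;.
\label{eq:H}
\end{equation}

\begin{result}\label{r:gen}
For every spectrum satisfying Eq.~(\ref{eq:H}) and every
$\tan\beta>1$ we have $32\le N\le48$. If in addition
$\Delta\ge\sqrt{2+2\sin2\beta}$, then $N=48$.
\end{result}

This is proved in Appendix~\ref{app:sweep}. The 16 solutions in
question for smaller $\Delta$ are those where a gaugino and a higgsino
of equal sign form the two light states. Level repulsion keeps such
states apart, and more so for a wino than for a bino.
Appendix~\ref{app:pair} turns this picture into an exact count.

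\begin{result}\label{r:40}
Let $\sin^2\theta_W=0.23$. For every spectrum satisfying
Eq.~(\ref{eq:H}) with $\Delta\le0.94$, and for every $\tan\beta\ge8$,
we have $N=40$. All solutions have multiplicity one, and exactly 20 of
them have $M_1M_2>0$.
\end{result}

The spectrum of Eq.~(\ref{eq:sps}) satisfies these conditions.
Table~\ref{tab:count} shows how the solutions are distributed. Of the
eight solutions with $M_1M_2>0$ which are absent from the list of
Ref.~\cite{adam}, four have the heaviest neutralino unobserved, a case
deliberately set aside there. The other four have a light higgsino and
$\lambda_1\lambda_2<0$.

\begin{table}[t]
\begin{tabular}{|l|c|c|c|c|}
\hline
class & sign of $\lambda_1\lambda_2$ & solutions & $M_1M_2>0$
      & Ref.~\cite{adam}\\
\hline
higgsino at $m_3$        & $\pm$ & 16 & 8 & 4\\
higgsino at $m_2$        & $-$   & 8  & 4 & 2\\
higgsino at $m_1$        & $-$   & 8  & 4 & 2\\
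light bino and higgsino  & $+$   & 8  & 4 & 4\\
light wino and higgsino  & $+$   & 0 (8 complex) & 0 & 0\\
\hline
total && 40 & 20 & 12\\
\hline
\end{tabular}
\caption{All solutions under the conditions of Result~\ref{r:40}. The
classes are defined in Appendices~\ref{app:sweep}
and~\ref{app:pair}. Ref.~\cite{adam} restricts its list to
$M_1M_2>0$.}
\label{tab:count}
\end{table}
\bigskip

The remaining parameters are simpler. At fixed $\tan\beta$ the top
mass, $M_3>0$ and the six light--flavor sfermion parameters follow from
the eight corresponding masses. With $A_b=0$, as in
Ref.~\cite{sfitter}, the diagonal entries of the sbottom mass matrix
are
\begin{equation}
\frac12\left(m_{\tilde b_1}^2+m_{\tilde b_2}^2\right)\pm\frac12
\sqrt{\left(m_{\tilde b_2}^2-m_{\tilde b_1}^2\right)^2
      -4m_b^2\mu^2\tan^2\beta}\;,
\end{equation}
in either order. This doubles each solution and limits $|\mu|\tan\beta$
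to about 5.3~TeV for a running mass $m_b=2.6$~GeV (compare the sbottom
analysis of Ref.~\cite{ks}). All eight points of Ref.~\cite{sfitter}
have $|\mu|\tan\beta$ between 5.13 and 5.22~TeV, close to this limit.
The light stau mass and the light Higgs mass then impose two conditions
on the last five parameters. We do not count the branches of these two
conditions.

\subsection{Mass assignment}

The main scan of Ref.~\cite{sfitter} assumes that the unobserved state
is $\chi^0_3$, which means $m_2\le|\lambda_0|\le m_3$. We call this the
standard assignment.

\begin{result}\label{r:16}
For every spectrum satisfying Eq.~(\ref{eq:H}) and every
$\tan\beta>1$, at least 16 distinct parameter points reproduce the
masses with the standard assignment. Under the conditions of
Result~\ref{r:40} there are exactly 16. Eight of them have $M_1M_2>0$,
and all have $|\mu|>m_1$.
\end{result}

The proof is in Appendix~\ref{app:label}. At tree level the eightfold
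degeneracy seen by SFitter is therefore complete for gaugino masses of
equal sign. It makes up exactly half of the maxima once this
restriction is dropped. The other solutions of Result~\ref{r:40} match
the same three masses, but for some of them the unobserved state is the
lightest. Whether they reproduce the observed decay chains is a
question about rates, which we do not address.

\subsection{Radiative corrections and extended models}

Completeness in Results~\ref{r:inv}--\ref{r:16} is a tree--level
statement. Existence is more robust. The 40 solutions of
Result~\ref{r:40} are simple, and their number is constant on a convex
set of spectra. By the implicit function theorem each of them defines a
smooth map $\Phi$ from this set to parameter space.

Let a continuous correction $\eta(p)$ be added to the tree--level
masses at the parameter point $p$. Suppose that
$m'\mapsto m-\eta(\Phi(m'))$ maps a compact convex subset of these
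spectra into itself. By Brouwer's theorem it has a fixed point $m'$,
and $\Phi(m')$ reproduces the measured masses $m$ including the
correction.\bigskip

For well--separated masses no tree--level formula is needed. Consider
any model with $q$ real mass parameters $x_j$, of which $k$ are Dirac
masses like $\mu$. Assume that its $q+k$ ordered physical masses are
continuous in $x$. Assume also that they differ by less than $\epsilon$
from the ordered $|x_j|$, with Dirac masses listed twice. The bound
$\epsilon$ includes both mixing and loops.

\begin{result}\label{r:all}
Let $q$ masses be measured, with $m_1\ge\epsilon$ and
$m_{i+1}-m_i\ge2\epsilon$. There is a solution for each ordering of the
$|x_j|$, each choice of their signs, and each choice of the observed
member of every Dirac pair. With one sign fixed this gives
$q!\,2^{q+k-1}$ solutions. They are distinct points unless a Dirac pair
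is exactly degenerate.
\end{result}

The argument follows the classical one~\cite{iep}. Assign the
parameters to the $m_i$, choose their signs, and let each modulus range
over $[m_i-\epsilon,m_i+\epsilon]$. The ordering is fixed in this box.
The physical mass chosen to represent $m_i$ is thus below $m_i$ on the
lower $i$-th face and above $m_i$ on the upper one. By the
Poincar\'e--Miranda theorem all $q$ differences vanish at an interior
point. Different boxes have disjoint interiors, which proves the claim.
The count is 48 for the MSSM and 384 for four measured masses in a
sector with an additional singlino.

\subsection{Errors on parameters}

The map $\Phi$ also shows how flat theory errors should propagate. They
are errors $\sigma_k$ on the predicted masses, so the RFit
prescription~\cite{rfit} gives
\begin{equation}
\chi^2(p)=\min_{|t_k|\le\sigma_k}\chi^2_{\rm exp}\big(m(p)+t\big)\;.
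\end{equation}
Fix $\tan\beta$ and one of the solutions. A confidence region for $p$
is then the image under $\Phi$ of the experimental region for the
masses, enlarged by the box $|t_k|\le\sigma_k$. As long as this set
stays in the domain of $\Phi$, each end of the interval for a parameter
$p_j$ moves by at most
\begin{equation}
\sum_k\sigma_k\,\sup\left|\frac{\partial\Phi_j}{\partial m_k}\right|.
\label{eq:shift}
\end{equation}
The poorly conditioned step from endpoints to masses does not enter.
It does enter if each endpoint is given its own flat window, as in the
likelihood of Refs.~\cite{sfitter,adam}.

We estimate Eq.~(\ref{eq:shift}) to linear order. For
Eq.~(\ref{eq:sps}) and $\tan\beta=10$ the SPS1a solution is
$(M_1,M_2,\mu)\approx(1.100,2.163,3.830)$. The eigenvector for
$\lambda_i$ is proportional to
\begin{equation}
\left(\frac{\sqrt{w_1}\,h_i}{\lambda_i-M_1},\;
      \frac{\sqrt{w_2}\,h_i}{\lambda_i-M_2},\;
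      \frac{\sqrt a}{\lambda_i-\mu},\;
      \frac{\sqrt b}{\lambda_i+\mu}\right),
\end{equation}
and first--order perturbation theory gives
\begin{equation}
\frac{\partial(m_1,m_2,m_3)}{\partial(M_1,M_2,\mu)}\approx
\begin{pmatrix}0.971&0.003&0.017\\0.011&0.878&0.097\\
               0.014&0.111&0.874\end{pmatrix}.
\end{equation}
For theory errors of $0.5\%$ the largest possible shifts of $M_1$,
$M_2$ and $\mu$ are about 0.54, 1.3 and 2.3~GeV. Adding them linearly
to the experimental errors of Ref.~\cite{sfitter} gives 5.1, 6.1 and
9.6~GeV. The totals quoted there are 7.8, 7.8 and 14.5~GeV, and
Ref.~\cite{adam} quotes 6.9, 7.3 and 7.7~GeV for a slightly different
data set. This comparison is only indicative, because those errors also
include the scatter of $\tan\beta$ among pseudo--experiments.

\section{Outlook}

The discrete ambiguity left by three neutralino masses can be counted
without a scan. For all spectra satisfying Eq.~(\ref{eq:H}) it is at
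least 32--fold and at most 48--fold. Around SPS1a it is exactly
40--fold, and 16 points have the standard assignment. A numerical fit
can use Eq.~(\ref{eq:F}) to obtain all of its starting points, and
Table~\ref{tab:count} to check its list of maxima.

For $0.94<\Delta<\sqrt{2+2\sin2\beta}$, and for smaller gaps with
$\tan\beta<8$, we only have bounds on $N$, although Eq.~(\ref{eq:F})
decides any given spectrum. Completeness beyond tree level remains
open, as does the extension to complex parameters.

\appendix

\section{Elimination}
\label{app:elim}

At fixed $\mu$, Eq.~(\ref{eq:sys}) is a linear system for $M_\gamma$,
$M_z$ and $M_\gamma M_z-B$. We first treat these as independent. The
second divided difference of $y$ at the $\lambda_i$ is
$a/C(\mu)+b/C(-\mu)=S/R$, so the determinant of the system is
$\pm S\prod_{i<j}(\lambda_i-\lambda_j)$.

Take a generic $\mu$. Evaluating $P=(x-\lambda_0)C$ at $x=\pm\mu$ gives
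\begin{equation}
(\mu-\lambda_0)R=-2\mu A_+(\mu-M_\gamma)\;,\qquad
(\mu+\lambda_0)R=2\mu A_-(\mu+M_\gamma)\;.
\end{equation}
With $A_+A_-=abR$, their sum and difference yield
\begin{equation}
SM_\gamma=R+\mu(A_+-A_-)\;,\qquad S\lambda_0=4ab\mu^2-\mu(A_+-A_-)\;.
\end{equation}
Since $M_\gamma+M_z=e_1+\lambda_0$, we find $S(M_z-M_\gamma)=T$.

By Eq.~(\ref{eq:Py}) we have $y_i=M_z+B/(\lambda_i-M_\gamma)$. For this
function the product of the three first divided differences is $-B$
times the square of the second one. From the definition of $y$ the same
product is $D/R^2$. Hence $S^2B=-D$.

By Cramer's rule, $S$ times each unknown is a fixed polynomial in
$\mu$. Both identities therefore hold for every solution of the linear
system, at any $\mu$. The three unknowns come from a pair $(M_1,M_2)$
exactly when
\begin{equation}
w_1w_2(M_z-M_\gamma)^2=(w_2-w_1)^2B\;.
\label{eq:quadric}
\end{equation}
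This gives Eqs.~(\ref{eq:F}) and~(\ref{eq:M12}). The degree is 12
because $T=2\mu^6+\dots$ and $D=\mu^{12}+\dots$.

If $S=0$ the linear system has rank two, since at least two of the
$\lambda_i^2-\mu^2$ are non--zero. Its solutions, if any, form a line.
This line meets the quadric of Eq.~(\ref{eq:quadric}) in at most two
points, unless it is one of the rulings $M_1=\text{const}$ or
$M_2=\text{const}$. But if Eq.~(\ref{eq:sys}) held for all $M_1$, then
by Eq.~(\ref{eq:P}) the quadratic $(x-M_2)(x+\mu s)$ would vanish at
three points. The same argument applies to $M_2$.

The set of complex solutions is thus finite. The multihomogeneous
B\'ezout theorem~\cite{bezout} bounds the number of isolated solutions,
with multiplicity, of three equations of degrees $(1,1,2)$ in
$(M_1,M_2,\mu)$. The bound is the coefficient of $t_1t_2t_3$ in
$(t_1+t_2+2t_3)^3$, which is 12. This proves Result~\ref{r:inv}.

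\section{Branches of Real Solutions}
\label{app:sweep}

Changing the sign of $\mu$ exchanges $a$ and $b$. In this appendix and
in Appendix~\ref{app:label} we take $\mu\ge0$ and allow for both
choices $a=(1\pm s)/2$, $b=1-a$. Let $J_j$ be the closed segment
between $\lambda_j$ and $y_j$.

\begin{lemma}\label{l:sweep}
Let $\{i,j,k\}=\{1,2,3\}$. Let $I$ be a compact interval of $\mu$ which
contains neither $m_j$ nor $m_k$, and on which $J_j$ and $J_k$ are
disjoint.
\begin{enumerate}
\item[(i)] The solutions of $P(\lambda_j)=P(\lambda_k)=0$ form two
disjoint, smooth, real branches $(M_1,M_2)(\mu)$ on $I$. On each of
them one gaugino mass lies in $J_j$ and the other in $J_k$.
\item[(ii)] Suppose that $m_i$ is in the interior of $I$, and that at
both ends of $I$ the three $y$'s are strictly ordered like the
$\lambda$'s. Then on each branch $P(\lambda_i)$ has opposite signs at
the two ends.
\end{enumerate}
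\end{lemma}

To prove (i), we write $P(\lambda_j)=0$ as
\begin{equation}
(\lambda_j-w_1h_j-M_1)(\lambda_j-w_2h_j-M_2)=w_1w_2h_j^2\;.
\end{equation}
Put $X=\lambda_j-w_1h_j-M_1$, $X'=\lambda_k-w_2h_k-M_2$ and
$\alpha_l=(1-w_l)(\lambda_j-\lambda_k)+w_l(y_j-y_k)$. The two equations
become $X(X'+\alpha_2)=w_1w_2h_j^2$ and
$(X-\alpha_1)X'=w_1w_2h_k^2$.

The segments are disjoint, so
$G=(\lambda_j-\lambda_k)(y_j-y_k)>0$ and $\alpha_{1,2}\ne0$. The
difference of the two equations is linear and eliminates $X'$. What
remains is
\begin{equation}
\alpha_2X^2-\left[\alpha_1\alpha_2+w_1w_2(h_j^2-h_k^2)\right]X
+\alpha_1w_1w_2h_j^2=0\;.
\end{equation}
Using $\alpha_1\alpha_2=G+w_1w_2(h_j-h_k)^2$, its discriminant is
$G\,(G-4w_1w_2h_jh_k)$. This is positive if $h_jh_k\le0$. If both $h$'s
are positive and $\lambda_j<\lambda_k$, disjointness gives
$\lambda_k-\lambda_j>h_k$ and $y_k-y_j>h_j$. Hence
$G>h_jh_k\ge4w_1w_2h_jh_k$. Two negative $h$'s are symmetric to this
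case. So there are two real branches.

Unless one gaugino mass equals $\lambda_j$, the equation
$P(\lambda_j)=0$ reads $\sum_lw_lh_j/(\lambda_j-M_l)=1$. One of the
ratios $h_j/(\lambda_j-M_l)$ is then at least one, so that
$M_l\in J_j$. The same holds for $k$, and (i) follows. In particular
$M_1\ne M_2$ and $B>0$.

For (ii), note that $x\mapsto M_z+B/(x-M_\gamma)$ decreases on either
side of $M_\gamma$. It cannot preserve the order of three points.
Therefore $(\lambda_i-M_\gamma)(y-M_z)-B$ is non--zero whenever
$(y,y_j,y_k)$ is ordered like $(\lambda_i,\lambda_j,\lambda_k)$. The
set of such pairs $(\mu,y)$ is connected, so this expression has one
sign on it. The remaining factor $\lambda_i^2-\mu^2$ in
Eq.~(\ref{eq:Py}) has opposite signs at the two ends. This proves the
lemma.\bigskip

We now assume Eq.~(\ref{eq:H}) and use two elementary bounds. First,
$|h_j|\le1/|\mu-m_j|$, strictly if $\mu>0$. Second, for $\mu>m_j$ the
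two terms of $h_j$ have opposite signs, and the one which moves $y_j$
towards zero is at most $1/(\mu+m_j)$.

{\sl Higgsino at $m_3$.} Let $I_3=[m_2+1,m_3+1]$. Points of $J_1$ have
modulus at most $m_1+1/1.8$, and points of $J_2$ at least $m_2-1/4.6$.
The segments are disjoint since $1/1.8+1/4.6<0.8$. At both ends
$|y_{1,2}|\le m_2+1$ and $|h_3|<1$, so the order is preserved. The
lemma gives two solutions for each of the four sign patterns and each
choice of $a$, in total 16.

{\sl Higgsino at $m_1$ or $m_2$.} For $\lambda_1<0$ put
$\ell=am_1+bm_2$. For $\lambda_1>0$ assume $\Delta\ge2\sqrt a$ and put
$\ell=(m_1+m_2)/2$. At $\mu=\ell$ the terms of $h_1$ and $h_2$ with
poles at $m_1$ and $m_2$ have modulus $1/\Delta$ in the first case and
$2a/\Delta$ in the second. Both are at most $1.25$. Moreover, at
$\mu=\ell$,
\begin{equation}
y_2-y_1=\begin{cases}
m_1+m_2-\dfrac{a}{\ell+m_1}-\dfrac{b}{\ell+m_2}>0&\quad\lambda_1<0\\[3mm]
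\Delta-\dfrac{4a}{\Delta}+\dfrac{b}{\ell+m_1}-\dfrac{b}{\ell+m_2}>0
&\quad\lambda_1>0\;.
\end{cases}
\label{eq:order}
\end{equation}
On $I_1=[0,\ell]$ we have
\begin{equation}
0<h_2\le1.25+\frac{b}{1.8}<1.81\;,\qquad |h_3|<\frac12\;,
\label{eq:I1}
\end{equation}
so $J_2$ and $J_3$ are disjoint. On $I_2=[\ell,m_2+1]$ we have
\begin{equation}
|h_1|+|h_3|\le1.75\;.
\label{eq:I2}
\end{equation}
For $\mu\le m_2$ the two terms are bounded by $1.25$ and $0.5$. For
$\mu=m_2+t$ their sum is bounded by the convex function
$1/(0.8+t)+1/(2-t)$, which is at most $1.75$ at $t=0$ and $t=1$. Since
$|\lambda_3-\lambda_1|\ge2.8$, the segments $J_1$ and $J_3$ are
disjoint on $I_2$.

It remains to check the order at the ends. At $\mu=0$ we have
$y=x-1/x$, which preserves the order of the $\lambda_i$ because
$m_1\ge1$. At $\mu=\ell$ the order follows from Eq.~(\ref{eq:order})
and the two disjointness statements. The point $\mu=m_2+1$ was treated
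above.

The lemma thus gives two solutions in each of $I_1$ and $I_2$, for each
sign of $\lambda_3$ and each $a$. These are 16 solutions with
$\lambda_1<0$. If $\Delta\ge\sqrt{2+2s}$ there are another 16 with
$\lambda_1>0$. Together with Result~\ref{r:inv} this proves
Result~\ref{r:gen}.

\section{Light Gaugino--Higgsino Pairs}
\label{app:pair}

We now assume the conditions of Result~\ref{r:40}, so $s<1/4$. Each
pattern with $\lambda_1<0$ already has twelve real solutions, and each
pattern with $\lambda_1>0$ has four in $I_3$. For the latter patterns
we construct four more real solutions and four non--real ones. In this
appendix $\mu$ has either sign.

Put $c=(m_1+m_2)/2$, $d=\Delta/2$, $n=m_3-c$ and $v=\mu s$. Then
\begin{equation}
0.4\le d\le0.47\;,\qquad c\ge1+d\ge1.4\;,\qquad n\ge2+d\ge2.4\;.
\end{equation}
We write one gaugino mass as $c+\xi$ and call its weight $w$. The other
has weight $w'=1-w$ and is written as $\lambda_3-\delta=c+Y$. The
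unobserved eigenvalue is
\begin{equation}
\lambda_0=-(c-\xi+\delta)\;.
\label{eq:l0}
\end{equation}
Equation~(\ref{eq:three}) becomes
\begin{align}
\xi^2&=d^2-\frac w2\,r\left(1+\frac{\xi+v}{c}\right),
& r&=\frac{1-\delta/(\lambda_3-c-\xi)}{1+\delta/(2c)}\;,
\label{eq:E1}\\
\delta&=\frac{E}{\lambda_3+c-\xi}\;,
& E&=w'\,\frac{(Y-\xi)(Y+c+v)}{Y^2-d^2}\;,
\label{eq:E2}\\
\mu^2&=c^2+d^2-2c\xi-1+E\;.
\label{eq:E3}
\end{align}
On the domains below $Y\ne\xi$ and no denominator vanishes. The system
is then obtained from Eq.~(\ref{eq:sys}) by an invertible holomorphic
linear transformation, so multiplicities are preserved.

\subsection{Light bino}

Here $w=0.23$ and $w'=0.77$. Consider the four real boxes defined by a
choice of signs for $\xi$ and $\mu$ and by
\begin{equation}
|\xi|\le d\;,\qquad 0\le\delta\,\text{sign}\,\lambda_3\le0.6\;,\qquad
|\mu|\le m_2+\tfrac12\;.
\end{equation}
In them $|v|\le(c+1)/4<m_1$, and $r$, $E$ and $c+\xi+v$ are positive.

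For $\lambda_3>0$ we have $Y-d>1$. Using $Y-\xi\le Y+d$,
\begin{equation}
E\le w'\left(1+\frac{m_2+|v|}{Y-d}\right)\le m_2+0.87\;.
\label{eq:Eb}
\end{equation}
Since $\lambda_3+c-\xi\ge2c+2$, the right side of the equation for
$\delta$ lies in $(0,0.58)$. For $\lambda_3<0$ we have
$|Y+c+v|\le|Y|-d$, so $E\le0.77$. Since $\lambda_3+c-\xi\le-2$, that
right side lies in $(-0.39,0)$. In both cases the right side of
Eq.~(\ref{eq:E3}) lies between $m_1^2-1+E>0$ and $m_2^2+m_2$.

Now take the square roots in Eqs.~(\ref{eq:E1}) and~(\ref{eq:E3}) with
the chosen signs, replacing a negative right side of Eq.~(\ref{eq:E1})
by zero. The three equations define a continuous map of the box into
itself. By Brouwer's theorem it has a fixed point. If $\xi\ne0$ this
point is a solution. A fixed point with $\xi=0$ would require
\begin{equation}
0.115\,r\,(1+v/c)\ge d^2\ge0.16\;.
\label{eq:no}
\end{equation}

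For $\lambda_3>0$ and $\xi\ge0$ we have
$E\le w'Y(Y+c+|v|)/(Y^2-d^2)$. This bound decreases with $Y$, and
$Y\ge1.8$. A fixed point therefore obeys
\begin{equation}
E\le0.95+0.58\,c\;,\qquad \delta\le\frac{0.95+0.58\,c}{2c+2}<0.37\;.
\label{eq:dsmall}
\end{equation}
At $\xi=0$ this gives $|\mu|\le1.23\,c$. With $r\le1$, the left side of
Eq.~(\ref{eq:no}) is below $0.151$.

For $\lambda_3<0$ and $\xi=0$ we have $|\mu|<c$, $|\delta|\le0.77/n$
and
\begin{equation}
r=1+\frac{n|\delta|}{(n+2c)(2c-|\delta|)}
 \le1+\frac{0.77}{5.2\times2.4}<1.07\;.
\end{equation}
The left side of Eq.~(\ref{eq:no}) is then below $0.154$.

So each box contains a solution with $\xi\ne0$ and $\mu\ne0$. These
four solutions differ from each other and from those in $I_3$.

\subsection{Light wino}

Here $w=0.77$ and $w'=0.23$. Consider the complex polydisc
\begin{equation}
|\xi|\le1\;,\qquad|\delta|\le\tfrac14\;,\qquad|\mu|\le2c\;,
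\end{equation}
on which $|v|\le c/2$ and $|Y|\ge2.15$. We have
\begin{equation}
|E|\le w'\,\frac{(|Y|+1)(|Y|+1.5\,c)}{|Y|^2-d^2}\le0.36+0.25\,c\;.
\end{equation}
The right sides of the three equations are bounded as follows.
\begin{itemize}
\item Equation for $\delta$. For $\lambda_3>0$ the denominator has
modulus at least $2c+1.4$, so the ratio is at most $0.17$ in modulus.
For $\lambda_3<0$ we have $|Y|\ge n+2c-\frac14\ge4.95$ and
$|Y+c+v|\le n+1.5\,c+\frac14\le|Y|$. This gives $|E|\le0.28$. The
denominator has modulus at least $1.4$, so the ratio is at most $0.2$.
Both values are below $1/4$.
\item Equation for $\mu^2$. The modulus of the right side is at most
$c^2+2.25\,c<4c^2$.
\item Equation for $\xi^2$. We have $|\xi+v|/c\le1.22$ and
\begin{equation}
|r-1|\le\frac{\frac14\,(1/1.4+1/2.8)}{1-1/11.2}<0.3\;.
\end{equation}
The modulus of the right side is at most
$|d^2-0.385|+0.385\,(1.3\times2.22-1)<0.96$.
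\end{itemize}
If we multiply the three right sides by $t\in[0,1]$, no solution ever
lies on the boundary of the polydisc. By Rouch\'e's theorem in several
variables, the system has as many solutions with multiplicity as
$(\xi^2,\delta,\mu^2)=0$. That number is four.

Suppose one of them is real. If $c+\xi+v\le0$, then $\xi\le-0.7$. But
Eq.~(\ref{eq:E1}) gives
$\xi^2\le d^2+0.385\times1.3\times0.22<0.34$, a contradiction. Hence
$c+\xi+v>0$, and so $|\xi|<d$ and $E>0$.

For $\lambda_3>0$ the first inequality of Eq.~(\ref{eq:Eb}) applies
with $Y-d\ge1.75$. It gives $E\le0.3+0.2\,c$, and then $\delta\le1/8$
and $r\ge0.89$. For $\lambda_3<0$ we have $E\le0.28$, $\delta<0$ and
$r\ge1$. In both cases Eq.~(\ref{eq:E3}) gives $|\mu|\le c-\xi+0.1$,
so that
\begin{equation}
1+\frac{\xi+v}{c}\ge\frac34+\frac{1.25\,\xi-0.025}{c}
\ge0.73-0.9\,|\xi|\;.
\end{equation}
Equation~(\ref{eq:E1}) now requires
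\begin{equation}
d^2\ge\xi^2+0.342\,(0.73-0.9\,|\xi|)>0.225\;,
\end{equation}
which contradicts $d^2\le0.2209$. None of the four solutions is
real.\bigskip

Each pattern with $\lambda_1>0$ thus has eight distinct real solutions,
and non--real solutions of total multiplicity four. This exhausts the
bound of Result~\ref{r:inv}. All real solutions are therefore simple,
and $N=12+12+8+8=40$.

Finally, under the present conditions $b\le5/8$, so Eq.~(\ref{eq:I1})
gives $h_2<1.6$ on $I_1$. None of the segments used in
Appendix~\ref{app:sweep} then contains zero, and on each branch
$M_1M_2$ has the sign of $\lambda_j\lambda_k$. For the light--bino
solutions it has the sign of $\lambda_3$. Half of each class therefore
has $M_1M_2>0$. This proves Result~\ref{r:40}.

\section{The Unobserved Neutralino}
\label{app:label}

On a branch of Lemma~\ref{l:sweep} two eigenvalues are fixed. Call the
other two $\nu_-\le\nu_+$. They are continuous in $\mu$.

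{\sl The eight branches on $I_3$.} They are labeled by the sign of
$\lambda_1$, the choice of $a$ and the root of the quadratic. They do
not depend on the sign of $\lambda_3$. The extreme eigenvalues of
$\mathcal M$ enclose its diagonal entries, so $\nu_+\ge\mu$ and
$-\nu_-\ge\mu$. Both exceed $m_2$ on $I_3$, and both exceed $m_3$ at
its right end.

The lemma with $\lambda_3=\pm m_3$ shows that both are below $m_3$ at
the left end. Hence $\max(\nu_+,-\nu_-)=m_3$ at an interior point, and
this is the standard assignment. Under the conditions of
Result~\ref{r:40} each of $\nu_+$ and $-\nu_-$ equals $m_3$ only once,
so this point is unique.

{\sl The eight branches on $I_2$ with $\lambda_1<0$.} They are labeled
by the sign of $\lambda_3$, the choice of $a$ and the root. The trace,
part (i) of the lemma and Eq.~(\ref{eq:I2}) give $|\nu_++\nu_-|<2$.

At the right end three diagonal entries of $\mathcal M$ have modulus at
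least $m_2+1$. By Weyl's inequality three masses are at least $m_2$, so
$\nu_+\ge m_2$ and $-\nu_-\ge m_2$ there. Since $\nu_-<1$ throughout,
the sign change of $P(m_2)$ shows that $\nu_+<m_2$ at the left end.
Hence
\begin{equation}
\min(\nu_+,-\nu_-)=m_2
\label{eq:min}
\end{equation}
somewhere on the branch. The other mass then lies in $[m_2,m_2+2)$, so
this is again the standard assignment. We have found 16 distinct
points, which proves the first claim of Result~\ref{r:16}.\bigskip

From now on we assume the conditions of Result~\ref{r:40}. We first
show that every solution with the standard assignment lies on one of
these 16 branches. Three classes have to be checked.
\begin{itemize}
\item For a solution in $I_1$ the trace gives
$\lambda_0=m_1+(M_1+M_2-\lambda_2-\lambda_3)$. By Eq.~(\ref{eq:I1})
this lies between $m_1-2.31$ and $m_1+0.5$, so $|\lambda_0|<m_2$.
\item For a light--bino solution with $\xi>0$ we have $\delta<d$ by
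Eq.~(\ref{eq:dsmall}). Equation~(\ref{eq:l0}) gives $|\lambda_0|<m_2$.
\item Take a light--bino solution with $\xi<0$ and
$|\lambda_0|\ge m_2$. Then $\delta\ge d+\xi>0$, so $\lambda_3>0$. After
the common sign change both gaugino masses are at most $-m_1$, and
$\lambda_0\ge m_2$. The eigenvalue equation
$h(\lambda_0)\sum_lw_l/(\lambda_0-M_l)=1$ gives
$h(\lambda_0)\ge m_1+m_2\ge2.8$. For $|\mu|\le\ell=am_1+bm_2$ we would
have $h(\lambda_0)\le h(m_2)<1.81$. Hence $|\mu|\in I_2$, and the point
lies on one of the eight branches, with $\nu_-=-m_2$.
\end{itemize}

It remains to show that Eq.~(\ref{eq:min}) holds only once on each
branch over $I_2$. By the complete count, $\nu_+=m_2$ at a single point
$\mu_*$, with $\nu_+<m_2$ before it and $\nu_+>m_2$ after it. A point
$\mu\ge\mu_*$ with $\nu_-=-m_2$ is a solution of the third class above.
There is at most one such point for the given signs of $\lambda_3$ and
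$\mu$. At the right end $-\nu_->m_2$, because no solution has
$|\mu|=m_2+1$.

If there is no such point with $\mu>\mu_*$, then Eq.~(\ref{eq:min})
holds only at $\mu_*$. If there is one, it is a simple solution, so
$\nu_-+m_2$ changes sign there. Then $-\nu_-<m_2$ at $\mu_*$, and
Eq.~(\ref{eq:min}) holds only at the later point.

There are thus exactly 16 points, all with $|\mu|\ge\ell>m_1$. On half
of the 16 branches $\lambda_j\lambda_k>0$, so eight of the points have
$M_1M_2>0$. This completes the proof of Result~\ref{r:16}.

\end{document}
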